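\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title{An elementary approach to Bank-Laine functions\\ with real zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be a real Bank-Laine function of finite order whose zeros are real and
accumulate at both $+\infty$ and $-\infty$. Langley proved that, unless $E$ is
trigonometric, these zeros have exponent of convergence at least $3$. This note
gives a short proof using only classical function theory, based on the
inequality $|E(z)| \geq |\im z|$, which holds for large $z$ in sectors about the
real axis. The same argument yields the refinement, due to Bergweiler, Eremenko
and Rempe, that the exponent is an odd integer.
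\end{abstract}

\section{Introduction}

Write $\rho(f)$ for the order of an entire function $f$ and $\lambda(f)$ for the
exponent of convergence of its zeros, so that $\lambda(f) \leq \rho(f)$. A
meromorphic function is called real if it maps $\R$ into $\R \cup \{\infty\}$.
Since the work of Bank and Laine \cite{BIL1}, the zeros of solutions of
\begin{equation}
\label{de}
w'' + A(z) w = 0,
\end{equation}
with $A$ entire, have been studied by means of the product $E = f_1 f_2$ of two
solutions with $f_1 f_2' - f_1' f_2 = 1$. This product determines the
coefficient through the identity
\begin{equation}
\label{bleq}
-4A = L^2 + 2L' + \frac{1}{E^2}, \quad L = \frac{E'}{E}.
\end{equation}
Moreover, $E' = (-1)^j$ at the zeros of $f_j$. An entire function whose
derivative is $\pm 1$ at each of its zeros is known as a Bank-Laine function,
and every such function arises from an equation (\ref{de}) in the way just
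described \cite[Lemma C]{BIL3}.

Real zeros place strong restrictions on a Bank-Laine function of finite order.
If it has infinitely many zeros, all real, then the number of them in $[-r,r]$
cannot be $o(r)$ \cite{DL}, and if they are all positive then
$\lambda(E) \geq 3/2$ \cite{La1}. The subject of this note is the following
theorem of Langley.

\begin{thm}[\cite{La2}]
\label{thmL}
Let $E$ be a real Bank-Laine function of finite order whose zeros are all real
and accumulate at both $+\infty$ and $-\infty$, and define $A$ by (\ref{bleq}).
Then there are two possibilities:\\
(i) for some real $\eta, \omega_1, \omega_2$ with
$\eta \sin(\omega_1 - \omega_2) \neq 0$,
\begin{equation}
\label{trig}
A = \eta^2, \quad
E(z) = \pm \frac{\sin(\eta z - \omega_1) \sin(\eta z - \omega_2)}
{\eta \sin(\omega_1 - \omega_2)} ;
\end{equation}
(ii) $A$ is transcendental, $\lambda(E) \geq 3$, and $\lambda(E) = 3$ implies
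that $\rho(E) = \rho(A) = 3$.
\end{thm}

An example in \cite{La2} shows that the value $3$ is attained. Bergweiler,
Eremenko and Rempe later made the second alternative more precise.

\begin{thm}[\cite{BER}]
\label{thmBER}
Under the hypotheses of Theorem \ref{thmL}, either (i) holds or there is an odd
integer $m \geq 3$ such that $\lambda(E) = \rho(E) = \rho(A) = m$.
\end{thm}

The proofs in \cite{BER,La2} all depend on the transcendental singularities of
the inverse of $f_2/f_1$, and on the theorem from \cite{Lasing} that only
finitely many of these lie over $\C \setminus \{0\}$. In \cite{La2} this is
combined with the Nevanlinna-Elfving theorem, the Eremenko-Lyubich estimate,
Hille's asymptotic integration, a deficiency theorem from \cite{DL} and
Carleman's estimate for harmonic measure. Of the two proofs in \cite{BER}, one
uses a topological classification and quasiconformal surgery. The other bounds
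$|E|$ on $\R$, from above by way of the singularities and from below by the
Laguerre-Borel theorem, and then passes to subharmonic limits along P\'olya
peaks.

The proof given here is independent of these results, and establishes both
theorems at once. It has two main steps. The first shows that
$|E(z)| \geq |\im z|$ for large $z$ in sectors about the real axis. This makes
it possible, in the second, to cut off the term $1/E^2$ in (\ref{bleq}) at the
cost of a small error, and to conclude that $L^2 + 2L'$ is asymptotic to a
polynomial. The growth of $E$ is then found by taking a square root and
integrating.

The closest antecedent of the first step is the lower bound on $\R$ in
\cite[Section 3]{BER}. The step also adapts the familiar fact that a function of
the Laguerre-P\'olya class increases in modulus on moving vertically away from
$\R$. The device used in the second step is the standard
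$\overline{\partial}$ solution of an additive Cousin problem
\cite[Chapter I]{Hor}.

\section{Preliminaries}

Throughout, $z = x + iy$ with $x, y$ real, and $H^+$ is the half-plane $y > 0$.
Call a function $f$ \textit{temperate} if there are non-negative integers $M, N$
such that
$$
f(z) = O\left( |z|^M |y|^{-N} \right) \quad
\hbox{as $z \to \infty$ in $\C \setminus \R$.}
$$
Since $|y| \leq |z|$, sums and products of temperate functions are temperate.
Both lemmas of this section are known, but their short proofs are included.

\begin{lem}
\label{lemgrowth}
Let $f$ be an entire function.\\
(A) If $f$ is temperate then $f$ is a polynomial.\\
(B) Let $m$ be a positive integer. If $f$ has finite order, and
$\log^+ |f(z)| = O(|z|^m)$ on each non-real ray from the origin, then
$\rho(f) \leq m$.
\end{lem}
\textit{Proof.} On the circle $|z| = r$ the function $z^2 - r^2$ has modulus
$2r|y|$. In case (A), therefore, $(z^2 - r^2)^N f(z) = O(r^{M+N})$ on this
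circle, and so inside it. Hence $f(z) = O(r^{M-N})$ for $|z| \leq r/2$, and
Liouville's theorem applies.

For (B), divide the plane by non-real rays into finitely many sectors of opening
less than $\pi/(m + \rho(f))$. If such a sector has bisector $\arg z = \theta$,
and $K$ is large, then $f(z) \exp( -K (e^{-i\theta} z)^m )$ is bounded on its
sides, and so throughout the sector by the Phragm\'en-Lindel\"of principle.
\hfill$\Box$
\vspace{.1in}

Next, let $\psi$ be a real meromorphic function with $\psi(H^+) \subseteq H^+$.
Its poles $x_n$ are real and simple, with residues $-c_n < 0$, and the following
hold for $z \in H^+$, the second provided that $|z| \geq 1$:
\begin{equation}
\label{psi}
\im \psi(z) \geq \sum_n \frac{c_n y}{|z - x_n|^2}, \quad
|\psi(z)| \geq \frac{|\psi(i)| \, y}{5 |z|^2}, \quad
|\psi'(z)| \leq \frac{|\psi(z)|}{y} .
\end{equation}
These come respectively from the Herglotz representation
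\cite[Chapter VII]{Lev}, Carath\'eodory's inequality \cite[Chapter I, \S 6]{Lev}
and the Schwarz-Pick lemma. The next lemma is the Levin-Ostrovskii factorisation
\cite{LO}, in the form for finite order due to Hellerstein and Williamson
\cite{HW}.

\begin{lem}
\label{lemLO}
Let $E$ be a real entire function of finite order whose zeros are real and
simple, and form an increasing sequence $(x_n)_{n \in \Z}$. Then $L = E'/E$ is
temperate, and $L = -S \psi$, where $S$ is a real polynomial and $\psi$ is a real
meromorphic function with poles $x_n$ and $\psi(H^+) \subseteq H^+$. Furthermore,
\begin{equation}
\label{Lprime}
L'(z) = O\left( |L(z)|/|y| \right) \quad
\hbox{as $z \to \infty$ in $\C \setminus \R$.}
\end{equation}
\end{lem}
\textit{Proof.} Take an integer $p > \rho(E)$. By Hadamard's theorem, $L$ differs
by a rational function from $\sum_{x_n \neq 0} z^p x_n^{-p} (z - x_n)^{-1}$.
Since $|z - x_n| \geq |x_n y|/|z|$, it follows that $L$ is temperate.

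Use Rolle's theorem to choose a zero $t_n \in (x_n, x_{n+1})$ of $L$ for each
$n$, and set
$$
\psi(z) = \prod_{n \in \Z} \frac{|x_n - i|}{|t_n - i|} \cdot
\frac{t_n - z}{x_n - z} .
$$
The $n$th factor is the exponential of the integral of $1/(t-z) - t/(1+t^2)$ over
$[x_n, t_n]$. These intervals are disjoint and the integrand is $O(t^{-2})$ as
$t \to \pm\infty$, locally uniformly in $z$, so the product converges. For
$z \in H^+$,
$$
0 < \arg \psi(z) = \sum_{n \in \Z} \int_{x_n}^{t_n} \frac{y \, dt}{|t-z|^2}
< \pi .
$$
The function $S = -L/\psi$ is real entire. It is temperate, by the second
inequality of (\ref{psi}) and symmetry, and hence is a polynomial. Finally,
(\ref{Lprime}) follows from $L'/L = S'/S + \psi'/\psi$ and the third inequality
of (\ref{psi}).
\hfill$\Box$
\vspace{.1in}

\section{Proof of Theorems \ref{thmL} and \ref{thmBER}}

Let $E$ and $A$ satisfy the hypotheses of Theorem \ref{thmL}, and write
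$L = -S\psi$ as in Lemma \ref{lemLO}.

\begin{lem}
\label{lemlower}
There exists $\varepsilon > 0$ such that $|E(z)| \geq |y|$ for all large $z$ with
$|y| \leq 3 \varepsilon |x|$.
\end{lem}
\textit{Proof.} It is enough to treat the first quadrant, because $E$ is real and
$E(-z)$ satisfies the same hypotheses. Put $s = 1/S$, so that $sL = -\psi$.
Comparing residues gives $s(x_n) = c_n > 0$, and so $s(z) \sim \gamma z^{-d}$ as
$z \to \infty$, with $\gamma > 0$ and $d \geq 0$. Either $s$ is constant or
$s''(z) \sim d(d+1) \gamma z^{-d-2}$. Hence, if $\delta \in (0,1)$ is small and
$R$ is a large positive zero of $E$, then $s$ is analytic and non-zero on the
convex set
$$
D = \{ z : \, x \geq R, \ 0 \leq y \leq \delta x \},
$$
with $|\arg s| \leq \pi/4$ and $\re s'' \geq 0$ there. Since $s'$ is real on
$\R$, integration along vertical segments shows that $\im s' \geq 0$ on $D$.

Let $a, b$ be consecutive zeros of $E$, with $R \leq a < b$, and set
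$$
G(z) = \frac{E(z)}{(z-a)(z-b)} .
$$
Then $G$ has no zeros in $H^+ \cup [a,b]$. For $z \in D \cap H^+$ the quotient
$(s(z) - s(a))/(z-a)$ is the mean value of $s'$ on the segment $[a,z]$, and so
has non-negative imaginary part. Therefore
$$
\im \frac{s(z)}{z-a} \geq \im \frac{s(a)}{z-a} = - \frac{s(a) y}{|z-a|^2} ,
$$
and likewise with $b$ in place of $a$. The first inequality of (\ref{psi}) now
gives, on $D \cap H^+$,
\begin{equation}
\label{key}
\im \left( s(z) \frac{G'(z)}{G(z)} \right) \leq
- \im \psi(z) + \frac{s(a) y}{|z-a|^2} + \frac{s(b) y}{|z-b|^2} \leq 0 .
\end{equation}
Dividing by $y$ and letting $y \to 0+$ shows that $sG'/G$ is non-increasing on
$[a,b]$. Since $s > 0$ there, the derivative of $\log |G|$ cannot pass from
negative to positive values on $[a,b]$, and so the minimum of $|G|$ on this
interval is attained at an end-point. Because $|E'(a)| = |E'(b)| = 1$, this means
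that
\begin{equation}
\label{Greal}
|G(x)| \geq \frac{1}{b-a} \quad \hbox{for} \quad a \leq x \leq b .
\end{equation}

Now take $z_0 = x_0' + iy_0$ with $x_0' > 2R$ and $0 < y_0 < \delta x_0'/2$, and
follow the solution of
$$
z'(t) = \frac{i s(z(t))}{\re s(z(t))}, \quad z(y_0) = z_0 ,
$$
as $t$ decreases. While the solution lies in $D$ it satisfies $\im z(t) = t$ and
$|\re z'(t)| \leq 1$. It is therefore confined to the triangle
$0 \leq y \leq y_0 - |x - x_0'|$, which apart from its base lies in the interior
of $D$, and it reaches a real point $z(0) > R$. Choose $a, b$ as above with
$a \leq z(0) \leq b$. By (\ref{key}),
$$
\frac{d}{dt} \log |G(z(t))| = - \frac{\im (s G'/G)}{\re s} \, (z(t)) \geq 0
\quad \hbox{for} \quad 0 < t \leq y_0 .
$$
Thus $|G(z_0)| \geq 1/(b-a)$, by (\ref{Greal}), and
$$
|E(z_0)| \geq \frac{|z_0 - a| \, |z_0 - b|}{b-a} \geq y_0 ,
$$
the last step holding because $(b-a) y_0$ is twice the area of the triangle with
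vertices $a, b, z_0$.
\hfill$\Box$
\vspace{.1in}

\begin{lem}
\label{lempoly}
There exists a polynomial $P$ such that, for each $\sigma \in (0, \pi/2)$ and as
$z \to \infty$,
\begin{align}
-4A(z) &= P(z) + O(1/|z|) && \hbox{for $|y| \leq \varepsilon |x|$,}
\label{Aasym} \\
L(z)^2 &= P(z) + O\left( (1 + |L(z)|)/|z| \right) &&
\hbox{for $\sigma \leq \arg z \leq \pi - \sigma$.}
\label{Lasym}
\end{align}
\end{lem}
\textit{Proof.} Choose a smooth function $\chi_0 : \R \to [0,1]$ which equals $1$
on $[-\varepsilon, \varepsilon]$ and vanishes off
$[-2\varepsilon, 2\varepsilon]$. Put $\chi(z) = \chi_0 ( y/\sqrt{1+x^2} )$ and,
using (\ref{bleq}), write
\begin{equation}
\label{Phi}
\Phi = L^2 + 2L' + \frac{\chi}{E^2} = -4A + \frac{\chi - 1}{E^2} .
\end{equation}
Lemma \ref{lemlower} gives $|\chi/E^2| \leq y^{-2}$ for all large non-real $z$.
Hence the first formula in (\ref{Phi}) and Lemma \ref{lemLO} show that $\Phi$ is
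temperate. Since $A$ is entire and $\chi = 1$ near $\R$, the second formula shows
that $\Phi$ is smooth on $\C$, with
$$
h := \frac{\partial \Phi}{\partial \overline{z}} =
\frac{1}{E^2} \, \frac{\partial \chi}{\partial \overline{z}} .
$$
For large $z$ in the support of $h$, the gradient of $\chi$ is $O(1/|z|)$ and
$\varepsilon |x| \leq |y| \leq 3 \varepsilon |x|$. Thus $h(z) = O(|z|^{-3})$, by
Lemma \ref{lemlower}, and $h$ is integrable with respect to area measure $\mu$.
By the Cauchy-Pompeiu formula \cite[\S 1.2]{Hor}, the function
$$
J(z) = \frac{1}{\pi} \int_{\C} \frac{h(\zeta)}{z - \zeta} \, d\mu(\zeta)
$$
is smooth and satisfies $\partial J/\partial \overline{z} = h$. As
$z \to \infty$, the disc $|\zeta - z| < |z|/2$ contributes $O(|z|^{-2})$ to this
integral, and its complement contributes $O(1/|z|)$. So $P = \Phi - J$ is entire
and temperate, and is a polynomial by Lemma \ref{lemgrowth}(A). Since
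$\Phi(z) = P(z) + O(1/|z|)$, the second formula in (\ref{Phi}) gives
(\ref{Aasym}), while the first gives (\ref{Lasym}) in view of (\ref{Lprime}).
\hfill$\Box$
\vspace{.1in}

Two simple properties of $A$ are needed to finish the proof. First,
$\rho(A) \leq \rho(E)$, since $A$ is a rational function of $E$, $E'$ and $E''$.
Second, $A$ is real and takes positive values at points arbitrarily far out on
both halves of the real axis. To see this, write $E = f_1 f_2$ as in the
Introduction. The sign of $E'(x_n)$ alternates, and so $f_1$ and $f_2$ vanish at
alternate points $x_n$. If $a < b$ are zeros of $f_1$, then (\ref{de}) and
integration by parts yield
$$
\int_a^b A |f_1|^2 \, dx = \int_a^b |f_1'|^2 \, dx > 0 ,
$$
so that $A$ is positive somewhere in $[a,b]$.

Suppose first that $P$ is constant. Then (\ref{Lasym}) and symmetry show that $L$
is bounded at infinity on each non-real ray, and so
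$\rho(A) \leq \rho(E) \leq 1$ by Lemma \ref{lemgrowth}(B). Now $A$ is bounded
for $|y| \leq \varepsilon |x|$, by (\ref{Aasym}), and the two remaining sectors
have opening less than $\pi$. By the Phragm\'en-Lindel\"of principle $A$ is
bounded, and so equals a positive constant $\eta^2$. Each $f_j$ has a real zero,
so that $f_j(z) = B_j \sin(\eta z - \omega_j)$ with $B_j \in \C$ and
$\omega_j \in \R$. The Wronskian condition reads
$B_1 B_2 \, \eta \sin(\omega_2 - \omega_1) = 1$, which gives (\ref{trig}).

Suppose from now on that $P$ is non-constant. By (\ref{Aasym}) and the second
property of $A$, the degree of $P$ is even and its leading coefficient is
negative. Thus
$$
P(z) \sim - (mc)^2 z^{2m-2} \quad \hbox{as $z \to \infty$},
$$
for some integer $m \geq 2$ and some real $c \neq 0$. In each sector
$\sigma \leq \arg z \leq \pi - \sigma$, the estimate (\ref{Lasym}) forces first
$L(z) \to \infty$ and then $L(z)^2 \sim P(z)$. Choose the sign of $c$ so that
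$L(z) \sim -imc z^{m-1}$ on the positive imaginary axis. By continuity the same
relation holds in each of these sectors, and integration gives, for every
$\theta \in (0,\pi)$,
\begin{equation}
\label{indicator}
\log |E(re^{i\theta})| = c r^m \sin m\theta + o(r^m) \quad
\hbox{as $r \to +\infty$.}
\end{equation}
Lemma \ref{lemlower} requires that $c \sin m\theta \geq 0$ when $\theta$ is close
to $0$, and also when $\theta$ is close to $\pi$. The first condition shows that
$c > 0$, and the second that $m$ is odd. In particular $m \geq 3$.

By (\ref{indicator}), symmetry and Lemma \ref{lemgrowth}(B), the order of $E$ is
$m$. On the ray $\arg z = 3\pi/(2m)$, equations (\ref{bleq}) and
(\ref{indicator}) give $\log |A(z)| \sim 2c|z|^m$, because $L^2 + 2L'$ is
temperate. Hence $A$ is transcendental and $\rho(A) = m$.

Finally, suppose that $\lambda(E) < m$. Then Hadamard's theorem gives
$E = \Pi e^Q$, where $\Pi$ is entire of order less than $m$ and $Q$ is a real
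polynomial of degree $m$. On the ray $\arg z = \pi/(2m)$ the leading term of $Q$
is purely imaginary, so that $\log^+ |E(z)| = o(|z|^m)$ there, contradicting
(\ref{indicator}). Thus $\lambda(E) = \rho(E) = \rho(A) = m$, which proves
Theorem \ref{thmBER}, and with it Theorem \ref{thmL}.
\hfill$\Box$

{\footnotesize
\begin{thebibliography}{99}
\bibitem{BIL1}
S. Bank and I. Laine, On the oscillation theory of $f'' + Af = 0$ where $A$ is
entire, Trans. Amer. Math. Soc. 273 (1982), 351-363.
\bibitem{BIL3}
S. Bank and I. Laine, On the zeros of meromorphic solutions of second-order
linear differential equations, Comment. Math. Helv. 58 (1983), 656-677.
\bibitem{BER}
W. Bergweiler, A. Eremenko and L. Rempe, Second order linear differential
equations with a basis of solutions having only real zeros, J. Analyse Math.,
published online 2023; arXiv:2204.08949.
\bibitem{DL}
D. Drasin and J.K. Langley, Bank-Laine functions via quasiconformal surgery,
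Transcendental Dynamics and Complex Analysis, London Math. Soc. Lecture Notes 348
(2008), Cambridge University Press, 165-178.
\bibitem{HW}
S. Hellerstein and J. Williamson, Derivatives of entire functions and a question
of P\'olya, Trans. Amer. Math. Soc. 227 (1977), 227-249.
\bibitem{Hor}
L. H\"ormander, An introduction to complex analysis in several variables, 3rd
edn., North-Holland, Amsterdam, 1990.
\bibitem{Lasing}
J.K. Langley, Transcendental singularities for a meromorphic function with
logarithmic derivative of finite lower order, Comput. Methods Funct. Theory 19
(2019), 117-133.
\bibitem{La1}
J.K. Langley, Bank-Laine functions, the Liouville transformation and the
Eremenko-Lyubich class, J. Analyse Math. 141 (2020), 225-246.
\bibitem{La2}
J.K. Langley, Bank-Laine functions with real zeros, Comput. Methods Funct. Theory
20 (2020), 653-665.
\bibitem{Lev}
B.Ja. Levin, Distribution of zeros of entire functions, revised edn., Amer. Math.
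Soc., Providence, 1980.
\bibitem{LO}
B.Ja. Levin and I.V. Ostrovskii, The dependence of the growth of an entire
function on the distribution of zeros of its derivatives, Sibirsk. Mat. Zh. 1
(1960), 427-455.
\end{thebibliography}
}
\end{document}
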